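# The complete set of correlation duality relations for the $(N_\alpha,N_\beta)$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all linear duality relations and sum rules for the correlation functions of $n$ sites lying on any number of faces of a planar lattice. The result holds for the $(N_\alpha,N_\beta)$ model with arbitrary nonuniform interactions, and for the Potts model it answers an open question of King and Wu. When $N_\alpha,N_\beta\ge4$, these relations generate all polynomial identities as well.

## I. Introduction

The duality of the Potts partition function on a planar lattice [1] has a counterpart for correlation functions. Wu [2] obtained it for two and three boundary sites, and Wu and Lu [3] carried these two cases over to the $(N_\alpha,N_\beta)$ model of Domany and Riedel [4]. From four sites on, the correlation functions also obey sum rules [5]. Lu and Wu [6] then found the sum rules and the duality relation for any number of sites on one face, for the Potts model and its many-component versions.

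Sites in general position do not share a face. King [7] treated the Potts model with two faces. King and Wu [8] gave a method for any number of faces, and showed that duality then connects linear combinations of correlation functions rather than individual ones. They noted that their method misses some relations, and left the complete set of dualities as an open question.

In this paper we find the complete set, for any number of sites and faces (Theorem 1). For three faces with two sites each it consists of 28 Potts relations, where the method of [8] yields 15. We also show that there are no further nonlinear identities when $N_\alpha,N_\beta\ge4$ (Theorem 2), and give a basis in terms of the actual spin states when $N_\alpha,N_\beta\le3$ (Theorem 3).

The relations are obtained by sorting cluster configurations according to a cycle space. A similar sorting underlies the ported Tutte polynomial of Las Vergnas and its oriented version by Chaiken (see [9]). The main step here is to prove that no finer sorting gives a relation. It rests on Lemma 2, a statement in the spirit of Whitney's characterization of planar graphs by duality [10].

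## II. The $(N_\alpha,N_\beta)$ model

Write $q=N_\alpha$ and $q'=N_\beta$. Every site carries two spins, $\sigma\in\mathbb Z_q$ and $\tau\in\mathbb Z_{q'}$. An edge has one of four Boltzmann factors $u_{00},u_{01},u_{10},u_{11}$, which may vary from edge to edge. The first index is 0 if the $\sigma$ spins at its ends agree and 1 otherwise, and the second index refers in the same way to $\tau$. The case $q=q'=2$ is the Ashkin–Teller model. For the Potts model, one omits the second spin from all statements and proofs below.

We mark sites as in [8]. Fix a permutation $\nu$ of $\{1,\dots,n\}$ with $h$ cycles, and put $d=n-h$. A *lattice of type $\nu$* is a connected graph $\hat G$ on the sphere, with loops and multiple edges allowed, having $h$ distinguished vertices called *centres*. The edges at the centres, called *spokes*, join centres to non-centres. They are labelled $1,\dots,n$ so that $\nu s$ follows $s$ counterclockwise around its centre.

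The spins live on the graph $G$ left after removing the centres and spokes. It has $N$ sites and edge set $E$. The site at the end of spoke $s$ is *root* $s$, and roots may coincide. Any $n$ sites of a connected planar graph can be marked in this way, by choosing a face at each site and putting a centre in every chosen face.

Let $Z(\sigma;\tau)$ be the partition function with the roots held in the states $\sigma\in\mathbb Z_q^n$, $\tau\in\mathbb Z_{q'}^n$. The correlation functions are the probabilities $Z(\sigma;\tau)/Z$, where $Z$ is the full partition function.

We use the Fortuin–Kasteleyn expansion [11]. Write the factor of an edge as

$$
w_{00}+w_{10}\,\delta_\sigma+w_{01}\,\delta_\tau+w_{11}\,\delta_\sigma\delta_\tau ,\tag{1}
$$

where $\delta_\sigma,\delta_\tau$ indicate agreement of the spins, and

$$
w_{00}=u_{11},\quad w_{10}=u_{01}-u_{11},\quad w_{01}=u_{10}-u_{11},\quad w_{11}=u_{00}-u_{01}-u_{10}+u_{11}.
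$$

A term of the expanded product is specified by two sets $S,S'\subseteq E$, the edges on which $\delta_\sigma$ and $\delta_\tau$ are chosen. Call its coefficient $w(S,S')$. Let $p(S)$ be the number of clusters of $S$, isolated sites included, and let $X(S)$ be the partition of the root labels by these clusters. Define

$$
F(X,X')=\sum_{X(S)=X,\;X(S')=X'}w(S,S')\,q^{p(S)}q'^{\,p(S')}.\tag{2}
$$

Let $|X|$ be the number of blocks of $X$, and let $\delta_X(\sigma)$ be 1 if $\sigma$ is constant on each block and 0 otherwise. Then

$$
Z(\sigma;\tau)=\sum_{X,X'}F(X,X')\,q^{-|X|}q'^{\,-|X'|}\,\delta_X(\sigma)\,\delta_{X'}(\tau).\tag{3}
$$

Write $Z_{U;U'}$ for the value of (3) when the equal spins form the partitions $U$ and $U'$. Möbius inversion gives

$$
F(X,X')=q^{|X|}q'^{\,|X'|}\sum_{U\le X,\;U'\le X'}\mu(U,X)\,\mu(U',X')\,Z_{U;U'}.\tag{4}
$$

Here $U\le X$ means that $U$ refines $X$, and $\mu(U,X)=\prod_b(-1)^{m_b-1}(m_b-1)!$, with $m_b$ the number of blocks of $U$ inside the block $b$ of $X$.

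Thus, for $q,q'\ge n$, relations among the $F$'s are the same thing as relations among the $Z(\sigma;\tau)$. For smaller $q$ or $q'$ we follow [6] and define $Z_{U;U'}$ by the sum (3) over $X\le U$, $X'\le U'$, even when there are too few states to realize $U$ or $U'$. In every case, a relation among the actual $Z(\sigma;\tau)$ is a relation among the $F$'s.

## III. Duality relation

The dual graph $G^*$ has a site in each of the $N^*$ faces of $\hat G$, and an edge across each edge of $E$. *Dual root* $s$ is the face containing the angle between the spokes $s$ and $\nu s$. The dual Boltzmann factors are [1,3,4]

$$
\mathbf u^*=\mathbf T(q)\,\mathbf u\,\mathbf T(q')^{\mathsf T},\qquad \mathbf T(q)=\begin{pmatrix}1&q-1\\1&-1\end{pmatrix}.
$$

In the variables (1) this reads

$$
w^*_{1-i,\,1-j}=q^{1-i}q'^{\,1-j}\,w_{ij}.\tag{5}
$$

Starred quantities refer to $G^*$, and $C=(qq')^{-N^*}$. For $S\subseteq E$, let $S^*$ be the set of dual edges crossing $E\setminus S$. Let $Y(S)$ be the partition of the dual root labels by the clusters of $S^*$.

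For an abelian group $A$, let $H_A$ be the set of $f\in A^n$ with zero sum on every cycle of $\nu$. Define $\partial:A^n\to H_A$ by $(\partial y)_s=y_s-y_{\nu^{-1}s}$. To partitions $X$ and $Y$ we attach

$$
\begin{aligned}
\Lambda_A(X)&=\{f\in H_A:\ f\text{ has zero sum on every block of }X\},\\
\Lambda^*_A(Y)&=\{\partial y:\ y\text{ is constant on every block of }Y\}.
\end{aligned}\tag{6}
$$

We drop the subscript when $A=\mathbb R$.

Let $B(X)$ be the bipartite graph whose vertices are the centres and the blocks of $X$, with edge $s$ joining the centre of $s$ to the block of $s$. Let $c(X)$ be its number of components. Then $\Lambda(X)$ is the cycle space of $B(X)$. Also, a vector $y$ constant on the blocks of $Y$ has $\partial y=0$ exactly when it is constant on the components of $B(Y)$. Hence

$$
\dim\Lambda(X)=d-|X|+c(X),\qquad \dim\Lambda^*(Y)=|Y|-c(Y).\tag{7}
$$

**Lemma 1.** *Let $X=X(S)$ and $Y=Y(S)$. Then, for every $A$,*

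$$
\Lambda_A(X)=\Lambda_A^*(Y).\tag{8}
$$

*Moreover,*

$$
|E|-|S|+p(S^*)-p(S)=N^*-1-d+\dim\Lambda(X).\tag{9}
$$

*Proof.* Let $\hat S$ be the spanning subgraph of $\hat G$ formed by $S$ and all the spokes. Its faces correspond to the clusters of $S^*$. Orient the spokes away from the centres.

The values on the spokes of an $A$-valued flow on $\hat S$ form an element of $\Lambda_A(X)$. Every element arises in this way, since it can be routed along a spanning tree of each cluster. On the sphere, the flows are exactly the differences, left minus right, of functions on the faces. Spoke $s$ has dual root $s$ on its left and dual root $\nu^{-1}s$ on its right. This proves (8).

The graph $\hat S$ has $N+h$ vertices, $|S|+n$ edges and $p(S)-|X|+c(X)$ components. Euler's formula and (7) give

$$
p(S^*)=1+p(S)+|S|-N+\dim\Lambda(X).
$$

Euler's formula for $\hat G$ gives $|E|-N=N^*-2-d$, and (9) follows. ∎

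Equation (9) is equivalent to Lemma 1 of [8]. Together with (5), it gives for each term of (2)

$$
w(S,S')\,q^{p(S)}q'^{\,p(S')}=C\,q^{1+d-r}q'^{\,1+d-r'}\;w^*(S^*,S'^*)\,q^{p(S^*)}q'^{\,p(S'^*)},\tag{10}
$$

where $r=\dim\Lambda(X(S))$ and $r'=\dim\Lambda(X(S'))$.

## IV. The $n$-point correlation functions

Call a subspace $\Lambda\subseteq H$ *admissible* if $\Lambda=\Lambda(X)=\Lambda^*(Y)$ for some partitions $X,Y$. Let $M(\nu)$ be the number of admissible subspaces. Call a partition $X$ *planar* if $\Lambda(X)$ is admissible.

These notions can be tested by counting. For a block $b'$ of $Y$ we have $\partial 1_{b'}=1_{b'}-1_{\nu b'}$. So, by (6) and (7), $\Lambda(X)=\Lambda^*(Y)$ if and only if

$$
\begin{gathered}
|b\cap b'|=|b\cap\nu b'|\quad\text{for all blocks } b\text{ of }X\text{ and } b'\text{ of }Y,\\
|X|-c(X)+|Y|-c(Y)=d .
\end{gathered}\tag{11}
$$

These conditions hold for $(X,Y)$ exactly when they hold for $(Y,\nu^{-1}X)$. Hence $\Lambda^*(Y)$ is admissible exactly when $Y$ is planar.

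By (8), only planar partitions occur on a lattice. This gives the *sum rules*

$$
F(X,X')=F^*(X,X')=0\quad\text{unless $X$ and $X'$ are both planar.}\tag{12}
$$

Now fix admissible $\Lambda,\Lambda'$, and sum (10) over all $S,S'$ with $\Lambda(X(S))=\Lambda$ and $\Lambda(X(S'))=\Lambda'$. By (8), this range of summation can equally be described by the dual partitions. We obtain the *duality relations*

$$
\boxed{\ \sum_{\substack{\Lambda(X)=\Lambda\\ \Lambda(X')=\Lambda'}}F(X,X')\;=\;C\,q^{1+d-\dim\Lambda}\,q'^{\,1+d-\dim\Lambda'}\sum_{\substack{\Lambda^*(Y)=\Lambda\\ \Lambda^*(Y')=\Lambda'}}F^*(Y,Y')\ }\tag{13}
$$

Substituting (4) on both sides turns (13) into an explicit relation between the partial partition functions of $G$ and $G^*$.

The sum of all the relations (13) is $Z=C(qq')^{1+d}Z^D$, where $Z^D$ is the dual partition function with the dual roots around each centre fused. This is the usual duality of partition functions. Dividing (13) by it removes $C$ and gives relations between normalized correlation functions.

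## V. Completeness

By a *linear relation* we mean an identity

$$
\sum_{X,X'}\phi(X,X')\,F(X,X')=C\sum_{Y,Y'}\psi(Y,Y')\,F^*(Y,Y')\tag{14}
$$

that holds for all lattices of type $\nu$ and all interactions, with coefficients depending only on $\nu,q,q'$.

Nothing changes if, as in [8], one admits only connected $G$ whose marked faces share no sites. Any lattice can be brought to that form by lengthening the spokes with edges having only $w_{11}=1$, and joining consecutive new roots by edges having only $w_{00}=1$. These operations preserve $F$ and $CF^*$, and an identity that is polynomial in the $w$'s persists at these values.

Say that a pair $(X,Y)$ is *realized* if $X=X(S)$ and $Y=Y(S)$ for some $S$ on some lattice of type $\nu$. The next lemma is a converse to (8).

**Lemma 2.** *Suppose that $\Lambda(X)=\Lambda^*(Y)=\Lambda$. Then there are refinements $X_0\le X$ and $Y_0\le Y$, with $\Lambda(X_0)=\Lambda^*(Y_0)=\Lambda$, such that both $(X,Y_0)$ and $(X_0,Y)$ are realized.*

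*Proof.* As $b$ and $b'$ run over the blocks of $X$ and $Y$, the sets $b\cap b'$ partition $\{1,\dots,n\}$, and so do the sets $b\cap\nu b'$. By (11) there is a permutation $\gamma$ that maps each $b\cap\nu b'$ onto $b\cap b'$. Then $\gamma$ preserves every $b$, and $\gamma\nu$ preserves every $b'$. Let $X_0$ and $Y_0$ be the partitions into cycles of $\gamma$ and of $\gamma\nu$. They refine $X$ and $Y$.

Order the edges of $B(X_0)$ counterclockwise by $\nu$ at the centres and by $\gamma$ at the blocks. This embeds each component in a closed oriented surface. A face boundary leaves angle $s$ along spoke $\nu s$ and returns along spoke $\gamma\nu s$ into angle $\gamma\nu s$. So the faces are the blocks of $Y_0$.

The components of $B(X_0)$ and of $B(Y_0)$ are both given by the orbits of the group generated by $\nu$ and $\gamma$. Let $c$ be their number, and let $g\ge0$ be the total genus of the surfaces. Euler's formula reads $h+|X_0|-n+|Y_0|=2c-2g$. By (7), this says

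$$
\dim\Lambda(X_0)-\dim\Lambda^*(Y_0)=2g .
$$

On the other hand, refinement gives

$$
\Lambda(X_0)\subseteq\Lambda(X)=\Lambda^*(Y)\subseteq\Lambda^*(Y_0).
$$

Therefore $g=0$, and the four spaces coincide. Each component of $B(X_0)$ is thus a lattice on a sphere, with $E$ empty, that realizes the corresponding part of $(X_0,Y_0)$.

It remains to assemble the components. Two lattices with chosen edge sets can be combined in three ways.

1. At a site of the first, draw a small loop and put it in $S$. Place the second lattice inside the loop, and join one of its sites to that site by an edge not in $S$. No blocks of either partition are merged.
2. Do the same with the joining edge in $S$. This merges one chosen block of each primal partition, and no dual blocks.
3. Place the second lattice directly in a face of the first, and join the two by an edge not in $S$. This merges one chosen block of each dual partition, and no primal blocks.

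The blocks can be chosen freely, because any face of the second lattice can be made its outer face.

Pass from $X_0$ to $X$ by merging two blocks at a time. By (7), a merger within one component of the current graph $B$ raises $\dim\Lambda$ by one, while a merger between two components leaves it unchanged. Since $\Lambda(X_0)=\Lambda(X)$, every merger is between different components, and can be carried out by operation 2. Joining the remaining components by operation 1 realizes $(X,Y_0)$.

In the same way, (7) shows that every merger leading from $Y_0$ to $Y$ is between different components. Operations 3 and 1 then realize $(X_0,Y)$. ∎

In particular, a partition occurs on some lattice if and only if it is planar, so (11) decides which partitions occur.

**Lemma 3.** *There is a single lattice of type $\nu$ on which every realized pair occurs.*

*Proof.* Take one lattice and edge set for each of the finitely many realized pairs. Lengthen the spokes by edges in $S$ so that the roots are distinct. The centres and spokes now form $h$ disjoint stars. After orientation-preserving homeomorphisms, we may assume that these stars are the same in all the lattices.

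Superpose the drawings in general position, and make every crossing a site. Each original $S$ becomes an edge set of the new lattice. The point set occupied by $\hat S$ changes only by isolated sites, so $X(S)$ and $Y(S)$ are unchanged. ∎

**Theorem 1.** *For every $\nu$, $N_\alpha$ and $N_\beta$, each linear relation is a linear combination of the sum rules (12) and the duality relations (13). Modulo the sum rules, the relations (13) form a basis. There are $M(\nu)^2$ of them, and $M(\nu)$ for the Potts model.*

*Proof.* Apply (14) to the lattice of Lemma 3. Both sides are polynomials in the $w$'s, and different pairs $(S,S')$ give different monomials. Comparing coefficients with the help of (10), we find

$$
\psi(Y,Y')=q^{1+d-\dim\Lambda(X)}\,q'^{\,1+d-\dim\Lambda(X')}\,\phi(X,X')\tag{15}
$$

whenever $(X,Y)$ and $(X',Y')$ are realized.

For each admissible $\Lambda$, choose a partition $Y_\Lambda$ with $\Lambda^*(Y_\Lambda)=\Lambda$ and with as many blocks as possible. When Lemma 2 is applied to $Y_\Lambda$, the refinement $Y_0$ must be $Y_\Lambda$ itself. Hence $(X,Y_\Lambda)$ is realized for *every* $X$ with $\Lambda(X)=\Lambda$.

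It follows from (15) that, for planar $X$ and $X'$, the coefficient $\phi(X,X')$ depends only on $\Lambda(X)$ and $\Lambda(X')$. Write it as $\phi(\Lambda,\Lambda')$. By Lemma 2, every planar $Y$ belongs to some realized pair, so (15) also fixes $\psi$ on all planar arguments.

Thus (14) is the sum of the relations (13) with coefficients $\phi(\Lambda,\Lambda')$, plus terms with a nonplanar argument. The latter are sum rules. Finally, the relations (13) involve disjoint nonempty sets of planar arguments, so they are independent modulo (12). ∎

## VI. Nonlinear identities

Theorem 1 leaves room for nonlinear identities, such as the Pfaffian formula for boundary correlations of the Ising model [12]. We now exclude them for $q,q'\ge4$. Let $V$ be the real vector space of arrays $(F,CF^*)$ that satisfy (12) and (13).

**Theorem 2.** *Let $N_\alpha,N_\beta\ge4$. There is a lattice of type $\nu$ on which the arrays $(F,CF^*)$, with all $w_{ij}>0$, fill a set with nonempty interior in $V$. Consequently, every polynomial identity among the $F$ and $CF^*$ that holds on all lattices of type $\nu$ lies in the ideal generated by (12) and (13).*

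We use a result of Kuperberg. Let $W$ be the complex vector space whose basis is the set of noncrossing partitions of $m\ge3$ points. Let $J_j$ merge the blocks of $j$ and $j+1$. Let $Q_j$ detach $j$ into a singleton, with a factor $q$ if it already is one. Up to normalization, these are the Temperley–Lieb generators with loop weight $\sqrt q$.

*For $q\ge4$, the invertible operators $a+a'J_j$ and $a+a'Q_j$ generate a group whose Zariski closure contains $\mathrm{SL}(W)$* [13, Theorem 1.1 and Corollary 1.5].

*Proof of Theorem 2.* For realized pairs $(X,Y)$ and $(X',Y')$, define an *elementary array* by

$$
F(X,X')=1,\qquad CF^*(Y,Y')=q^{\dim\Lambda(X)-1-d}\,q'^{\,\dim\Lambda(X')-1-d},
$$

with all other entries zero. The linear relations satisfied by all elementary arrays are the solutions of (15). So the proof of Theorem 1 shows that the elementary arrays span $V$.

*Reduction to a disc.* Take the lattice of Lemma 3, and connect its stars into a tree by $h-1$ arcs transverse to the edges. Let $\Delta$ be a thin disc around this tree, with the roots on its boundary. The edges cross $\Delta$ in chords. Make the ends of the chords into sites, and call these sites and the roots *terminals*. Add isolated terminals, if necessary, so that their number $m$ is at least 3.

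Contract the chords. Every realized pair still occurs, since each subdivided edge retains a piece outside $\Delta$. Now replace the graph outside $\Delta$ by any connected graph $R$ in the complementary disc with the same terminals. The result is again a lattice of type $\nu$.

An edge set $S$ of $R$ induces a noncrossing partition $U$ of the terminals. In a disc, $U$ also determines which boundary arcs are connected in the complement of $S$. Hence $U$ determines both $X(S)$ and $Y(S)$. It also determines $p(S)-i(S)$, where $i(S)$ counts the clusters containing no terminal. Put

$$
x(U,U')=\sum w(S,S')\,q^{i(S)}q'^{\,i(S')},
$$

where the sum is over the $S,S'$ that induce $U,U'$.

By (10), the array $(F,CF^*)$ is the image of $x\in W\otimes W$ under a real linear map that does not depend on $R$. This map sends each basis vector to a positive multiple of an elementary array, and every elementary array is obtained. Its real part is therefore onto $V$. It suffices to find an $R$ for which $x$ fills an open set of real vectors.

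*The disc.* Build $R$ from $m$ isolated terminals, one edge at a time. We may add an edge between terminals $j$ and $j+1$. We may also attach a new terminal by an edge to terminal $j$, which then becomes an interior site. The effect on $x$ is an arbitrary element of

$$
\operatorname{span}\{1,\ L\otimes1,\ 1\otimes L',\ L\otimes L'\},\tag{16}
$$

where $L$ is $J_j$ or $Q_j$ respectively, and $L'$ is the same operator with $q'$ in place of $q$. Each space (16) is an algebra, so it contains the inverses and exponentials of its elements whenever these exist.

Let $\Gamma$ be the Zariski closure of the group generated by the invertible operators (16). By Kuperberg's result, the Lie algebra of $\Gamma$ contains $\mathfrak{sl}(W)\otimes1$ and $1\otimes\mathfrak{sl}(W)$. It also contains the scalars and $J_1\otimes J_1$. Under $\mathfrak{sl}(W)\oplus\mathfrak{sl}(W)$,

$$
\mathfrak{gl}(W\otimes W)=\mathbb C\oplus(\mathfrak{sl}\otimes1)\oplus(1\otimes\mathfrak{sl})\oplus(\mathfrak{sl}\otimes\mathfrak{sl})
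$$

is a sum of inequivalent irreducible modules. Since $J_1$ is not a scalar, $J_1\otimes J_1$ has a nonzero component in the last summand. Hence $\Gamma=\mathrm{GL}(W\otimes W)$.

Let $R_k$ consist of $k$ layers, each containing one edge of every kind. Let $O_k$ be the Zariski closure of its vectors $x$, with complex weights allowed. The sets $O_k$ are irreducible and increasing, so $O_k=O_{k+1}$ for some $k\ge1$. This $O_k$ is preserved by all the operators (16), and hence by $\Gamma$. It contains a nonzero vector, so it is all of $W\otimes W$.

The polynomial map $w\mapsto x$ for $R_k$ therefore has a Jacobian of full rank outside a proper algebraic subset. That subset cannot contain all positive real $w$, and the first assertion follows. A polynomial vanishing on an open subset of $V$ vanishes on $V$, which gives the second. ∎

As an application, take roots $s$ and $t$ on different faces. The partition into singletons, and the partition whose only larger block is $\{s,t\}$, are both planar and have $\Lambda=0$. Moving a small weight in $F$ from the first to the second keeps the array in $V$. It leaves $Z$ and $CF^*$ unchanged, but alters the probability that $\sigma_s=\sigma_t$. So for $q,q'\ge4$, *no function whatever of the correlation functions of the dual roots gives this two-point function.*

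## VII. The Ashkin–Teller and three-state cases

When $q$ or $q'$ is below $n$, one may ask which combinations of (13) involve only states that actually exist. One family is always available, namely the Fourier relations of [1,6] extended to several faces. For $f\in H_{\mathbb Z_q}$ and $f'\in H_{\mathbb Z_{q'}}$,

$$
\sum_{\sigma,\tau}e^{2\pi i(f\cdot\sigma/q+f'\cdot\tau/q')}\,Z(\sigma;\tau)=C(qq')^{1+d}\sum_{\partial y=f,\;\partial y'=f'}Z^*(y;y').\tag{17}
$$

To verify (17), insert (3). On the left, the $\sigma$ sum gives the indicator of $f\in\Lambda_{\mathbb Z_q}(X)$. On the right, the $y$ sum gives $q^{c(Y)-|Y|}$ times the indicator of $f\in\Lambda^*_{\mathbb Z_q}(Y)$. The two sides then agree term by term, by (7), (8) and (10).

**Theorem 3.** *Let $N_\alpha,N_\beta\le3$. Up to permutation symmetry of the states, every linear relation among the $Z(\sigma;\tau)$ and $CZ^*(y;y')$ is a combination of the relations (17). The number of independent relations is $k_qk_{q'}$, where $k_1=1$, $k_2=2^d$ and $k_3=(3^d+1)/2$.*

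*Proof.* Call a function of spins *symmetric* if it is invariant under permutations of the $q$ states. We need two facts.

First, for $q\le3$ the $\delta_U$ with $U$ noncrossing span the symmetric functions. The $\delta_U$ for all $U$ span them by Möbius inversion. Four spins cannot all differ, so $\sum_U\mu(U_0,U)\delta_U=0$ on four points, where $U_0$ is the partition into singletons. This expresses $\delta_{(13)(24)}$ through noncrossing terms. Applying it at every crossing in a drawing of $U$ removes all the crossings.

Second, label the roots consecutively, one face after another. Then every noncrossing partition is planar: put the roots on a circle, the stars outside it and the clusters inside.

Now consider a relation $\sum\Phi Z=C\sum\Psi Z^*$, with $\Phi$ and $\Psi$ symmetric in each of the two kinds of spin. By (3), $\phi(X,X')$ is the mean of $\Phi$ over the states constant on the blocks of $X$ and $X'$. Fix a noncrossing $X'$, and let $\bar\Phi(\sigma)$ be the corresponding mean over $\tau$.

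Choose a face, list it first, and split $\sigma=(\sigma_1,\sigma_2)$ into the spins on that face and the rest. Insert an extra point between the two groups. Take any noncrossing partition $U_1$ of the first group together with the extra point, and any noncrossing partition $U_2$ of the extra point together with the second group.

Deleting the extra point gives two noncrossing partitions of the roots, according to whether or not we merge the two blocks that contained it. They have the same $\Lambda$, because the merger joins different components of $B$. By Theorem 1, the two means of $\bar\Phi$ are equal. That is,

$$
\sum_\sigma\bar\Phi(\sigma)\sum_{t,t'}(q\,\delta_{t,t'}-1)\,g_1(\sigma_1,t)\,g_2(t',\sigma_2)=0\tag{18}
$$

for $g_1=\delta_{U_1}$ and $g_2=\delta_{U_2}$. By the first fact, (18) holds for all symmetric $g_1,g_2$.

Let $f=(f_1,f_2)\in\mathbb Z_q^n$ have total sum zero, and sum $j\ne0$ on the chosen face. Take

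$$
g_1=\cos\frac{2\pi(f_1\cdot\sigma_1-jt)}q,\qquad g_2=\cos\frac{2\pi(f_2\cdot\sigma_2+jt')}q .
$$

These are symmetric, since shifts and negation generate all permutations of $\mathbb Z_q$ when $q\le3$. The inner sum in (18) is then $\cos(2\pi f\cdot\sigma/q)$ times $4$ for $q=2$, or times $9/2$ for $q=3$. As $\bar\Phi$ is even, its Fourier coefficient at $f$ vanishes. Coefficients with nonzero total sum vanish by shift invariance.

So the Fourier transform of $\bar\Phi$ is supported on $H_{\mathbb Z_q}$. The $\delta_{X'}$ span the symmetric functions of $\tau$, so the same holds for $\Phi(\cdot\,;\tau)$ for every $\tau$. The argument applies equally to the second spin. Hence $\sum\Phi Z$ is a combination of the left sides of (17).

After subtracting that combination we have $\Phi=0$. Then (15) gives $\psi=0$ on all noncrossing arguments, and so $\Psi=0$. Finally, the symmetrized characters are independent except for the identifications $f\leftrightarrow-f$ and $f'\leftrightarrow-f'$, which gives the count. ∎

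In particular, the Ashkin–Teller model has exactly $4^{n-h}$ independent relations.

## VIII. One, two and three faces

Let $e_s$ denote the unit vectors of $\mathbb R^n$.

*One face.* The vector $e_s-e_t$ lies in $\Lambda(X)$ exactly when $s$ and $t$ share a block. So $\Lambda(X)$ determines $X$, and (13) is the relation of [6]. For $n=2,3$, substituting (4) gives the relations of [3].

*Two faces.* Call a block meeting both faces a bridge. If $X$ has just one bridge, splitting it into its two parts does not change $\Lambda(X)$. If $X$ has at least two, the vectors $e_s-e_t+e_{t'}-e_{s'}$ in $\Lambda(X)$ reveal which parts are joined, so $\Lambda(X)$ determines $X$. There is thus one Potts relation for each planar partition with no bridge or with at least two. These are the relations of King [7], as described in [8].

*Three faces.* Take $\nu=(12)(34)(56)$. Regard each face as a directed edge between the blocks of its two roots. Then $H\cong\mathbb R^3$, and $\Lambda(X)$ is the cycle space of a directed graph with three edges. All such graphs are planar.

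There is one cycle space of dimension 0 and one of dimension 3. Those of dimension 1 are the 13 lines spanned by nonzero vectors in $\{0,\pm1\}^3$. By duality there are also 13 of dimension 2. Hence $M(\nu)=28$, compared with the 15 relations found in [8].

For example, the line spanned by $(1,1,1)$ gives

$$
\sum_{X,X'\in\{X_1,X_2\}}F(X,X')=C\,(qq')^3\,F^*(Y,Y),
$$

where

$$
X_1=(16)(23)(45),\qquad X_2=(14)(25)(36),\qquad Y=(135)(246).
$$

In the Potts case, the method of [8] yields only the sum of this relation and seven others.

The gap widens with the number of faces. For $h$ faces with two roots each, that method gives at most $3^h$ relations, since it distinguishes three possibilities on each face. Now divide the faces into groups in any way, and place the directed edges of each group in parallel. Different groupings give different admissible subspaces. So $M(\nu)$ is at least the Bell number of $h$, which grows faster than any exponential.

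## IX. Summary

For $n$ sites on any number of faces, the sum rules (12) and the duality relations (13) account for every linear relation among the correlation functions of the $(N_\alpha,N_\beta)$ model and its dual. For $N_\alpha,N_\beta\ge4$ they account for every polynomial identity.

In terms of actual spin states, an explicit basis is given by (13) and (4) when $N_\alpha,N_\beta\ge n$, and by (17) when $N_\alpha,N_\beta\le3$. For the remaining values, Theorem 1 still generates every linear relation, but we have not singled out a basis that involves only realizable states. We have also not classified the nonlinear identities when $N_\alpha$ or $N_\beta$ is 2 or 3.
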